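\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\PVI}{P$_{\mathrm{VI}}$}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Painlev\'e VI for Deformed Laguerre-Hahn Polynomials]
{A Short Derivation of the Painlev\'e VI System for Deformed
Laguerre-Hahn Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rebocho and Witte attached a solution of the Hamiltonian system of \PVI{} to
the Laguerre-Hahn polynomials obtained from a deformed Jacobi weight by a
M\"obius transformation of its Stieltjes function. We give a short proof of
their theorem. Orthogonality supplies two scalar linear equations. At the
apparent singularity they combine into a Hamilton-Jacobi equation, from which
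both Hamilton equations are read off. One constant in the original statement
must be corrected: the first parameter of \PVI{} is
$\frac12(2n+5+\alpha+\beta+\mu)^2$, and we show that the printed value
$\frac12$ is impossible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orthogonal Polynomials and the Sixth Painlev\'e Equation}

Deformations of the classical weights link orthogonal polynomials and random
matrices to the Painlev\'e equations. For \PVI{} the basic example is
\begin{equation}\label{eq:w}
 w(x,t)=x^{\alpha}(1-x)^{\beta}(x-t)^{\mu},\qquad \alpha,\beta,\mu>-1 .
\end{equation}
Magnus \cite{Mag} obtained \PVI{} for this weight from the Schlesinger
equations and the non-linear recurrences of Laguerre's method \cite{Lag}. Dai
and Zhang \cite{DZ} used ladder operators, followed by an elimination whose
formulae are too long to print. One may also appeal to the general theory of
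isomonodromic deformations \cite{Fuc,JM,DM}, in which case the calculation lies
in the passage from the Lax pair to \PVI{}. Rebocho and Witte \cite{RW} treated
a M\"obius transform of the Stieltjes function of \eqref{eq:w}, which satisfies
a Riccati equation and so belongs to the Laguerre-Hahn class. Their proof
passes through two matrix Sylvester equations, Schlesinger-type equations and
determinant identities, and reaches the Hamiltonian system by way of the second
order equation.

Here we go to the Hamiltonian system directly, from two scalar equations. Both
are of known type. One is the deformation equation of Fuchs \cite{Fuc}. The
other is the heat equation that Suleimanov \cite{Sul} deduced from the Lax pair
of \PVI{}; see also \cite{Nov,ZZ,CD}, and \cite{Nag} for its polynomial
solutions. In Section~\ref{sec:2} we obtain each of them from the leading terms
at infinity, in the spirit of \cite{Lag,Mag}. In Section~\ref{sec:3} we
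identify the momentum of \cite{RW} with the usual one, the logarithmic
derivative at the apparent singularity \cite{Oka,DM}. The step that we have not
found in the literature is the argument of Section~\ref{sec:3.2}, a variant of
the method of characteristics, which takes the place of the compatibility
conditions and of the elimination.

\subsection{Main Results}\label{sec:1.2}

Throughout, a dash stands for $d/dt$, and
\[
 T=t(t-1),\qquad A=x(x-1)(x-t),\qquad
 C=A\Big(\frac{\alpha}{x}+\frac{\beta}{x-1}+\frac{\mu}{x-t}\Big),
\]
so that $A\partial_xw=Cw$. Okamoto's Hamiltonian $H(q,p,t)$ is given by
\begin{equation}\label{eq:H}
 TH=A(q)\Big[p^2-\Big(\frac{v_3+v_4}{q}+\frac{v_3-v_4}{q-1}
 -\frac{v_1+v_2}{q-t}\Big)p\Big]+(v_3-v_1)(v_3-v_2)(q-t),
\end{equation}
and the Hamilton equations are
\begin{equation}\label{eq:ham}
 q'=H_p,\qquad p'=-H_q .
\end{equation}
If $A(q)\ne0$ and the first of them holds, then the second is equivalent
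\cite{Oka} to \PVI{},
\begin{multline}\label{eq:P6}
 q''=\frac12\Big(\frac1q+\frac1{q-1}+\frac1{q-t}\Big)q'^2
 -\Big(\frac1t+\frac1{t-1}+\frac1{q-t}\Big)q'\\
 +\frac{A(q)}{T^2}\Big(\delta_1+\frac{\delta_2t}{q^2}
 +\frac{\delta_3(t-1)}{(q-1)^2}+\frac{\delta_4T}{(q-t)^2}\Big),
\end{multline}
where $2\delta_1=(v_1-v_2)^2$, $2\delta_2=-(v_3+v_4)^2$,
$2\delta_3=(v_3-v_4)^2$ and $2\delta_4=1-(1-v_1-v_2)^2$. In proving
\eqref{eq:ham} we use this only to pass between choices of square roots.

Let $\int_I$ be any fixed linear combination of integrals along arcs joining
two of the points $0,1,t$. Let $w_0=\int_Iw\,dx$ and
$f(x)=\int_Iw(\xi,t)\,d\xi/(x-\xi)$. Denote by $P_k$ the monic orthogonal
polynomials of $w$, with
\begin{equation}\label{eq:ttrr}
 P_1=x-\beta_0,\qquad P_{k+1}=(x-\beta_k)P_k-\gamma_kP_{k-1},\quad k\ge1 .
\end{equation}
We work locally in $t\neq0,1$ and assume, as in \cite{RW}, that the Hankel
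determinants of $w$ do not vanish. The transformed Stieltjes function is
\begin{equation}\label{eq:ftilde}
 \tilde f=x-\beta_0-\frac{w_0}{f}=\frac{\tilde w_0}{x}+O(x^{-2}).
\end{equation}
Its monic orthogonal polynomials, their monic associated polynomials and their
recurrence coefficients are written $\tilde P_k$, $\tilde P^{(1)}_k$ and
$\tilde\beta_k,\tilde\gamma_k$.

The function $D=A\partial_xf-Cf$ is a polynomial (see the proof of
Lemma~\ref{lem:M}). Substituting \eqref{eq:ftilde} gives the Riccati equation
$A\partial_x\tilde f=\tilde B\tilde f^2+\tilde C\tilde f+\tilde D$ of
\cite{RW}, with
\begin{equation}\label{eq:BCD}
 \tilde B=D/w_0,\qquad \tilde C=-C-2P_1\tilde B,\qquad
 \tilde D=A+CP_1+\tilde BP_1^2 .
\end{equation}
Following \cite{RW}, put
\[
 \tilde Y_n=\begin{bmatrix}\tilde P_{n+1}&\tilde P^{(1)}_n\\
 \tilde P_n&\tilde P^{(1)}_{n-1}\end{bmatrix},\quad
 \tilde{\mathcal C}=\frac1A\begin{bmatrix}\tilde C/2&-\tilde D/\tilde w_0\\
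 \tilde w_0\tilde B&-\tilde C/2\end{bmatrix},\quad
 \varphi=\frac{\tilde D}{\tilde w_0}(A+\tilde w_0\tilde B)-\frac{\tilde C^2}4 .
\]
Since $\det\tilde Y_n=-\tilde\gamma_1\cdots\tilde\gamma_n$ is non-zero and free
of $x$, the Sylvester equation
\begin{equation}\label{eq:sylv}
 \partial_x\tilde Y_n=\tilde{\mathcal A}_n\tilde Y_n-\tilde Y_n\tilde{\mathcal C}
\end{equation}
defines a polynomial matrix $A\tilde{\mathcal A}_n$. We call its first row
$(\tilde l_n,\tilde\Theta_n)$, and write $\tilde l_{n,j}$ for the coefficient
of $x^j$ in $\tilde l_n$. Finally, let
\begin{align*}
 \nu_n&=2n+5+\alpha+\beta+\mu,\\
 \vartheta_n&=\nu_n(\tilde\beta_{n+1}-1-t)+2\sum_{j=0}^n\tilde\beta_j
 +\tilde\beta_{n+1}+\mu t+\beta+2\beta_0 .
\end{align*}

\begin{theorem}\label{thm}
Let $n\ge0$, and let $v_1,\dots,v_4$ be any solution of
\begin{equation}\label{eq:v}
\begin{aligned}
 (v_1-v_2)^2&=\nu_n^2, &\qquad (1-v_1-v_2)^2&=-4\varphi(t)/T^2,\\
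 (v_3+v_4)^2&=-4\varphi(0)/t^2, & (v_3-v_4)^2&=-4\varphi(1)/(t-1)^2 .
\end{aligned}
\end{equation}
Then $q=-\vartheta_n/\nu_n$ and
\begin{equation}\label{eq:p}
 p=\frac{\nu_nq^2+2q\tilde l_{n,1}-q+2\tilde l_{n,0}}{2q(q-1)(q-t)}
 +\frac{v_3+v_4}{2q}+\frac{v_3-v_4}{2(q-1)}-\frac{v_1+v_2}{2(q-t)}
\end{equation}
satisfy the Hamilton equations \eqref{eq:ham} wherever $p$ is defined, that is,
wherever $A(q)\neq0$. The right-hand sides in \eqref{eq:v} containing
$\varphi(0),\varphi(1),\varphi(t)$ equal $\alpha^2,\beta^2,\mu^2$, so that $q$
solves \eqref{eq:P6} with
\[
 (\delta_1,\delta_2,\delta_3,\delta_4)=
 \big(\tfrac12\nu_n^2,\,-\tfrac12\alpha^2,\,\tfrac12\beta^2,\,
 \tfrac12(1-\mu^2)\big).
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{RW}, with the same hypotheses and the same $q$ and
$p$, except that the first condition in \eqref{eq:v} is printed there as
$(v_1-v_2)^2=1$. With that value the statement is false; see
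Section~\ref{sec:3.3}.
\end{remark}

\section{A Scalar Lax Pair for the Deformed Jacobi Weight}\label{sec:2}

\subsection{Orthogonal Polynomials and Functions of the Second Kind}

We recall some standard facts, valid for any weight \cite{Chi},
\cite[Sec.~2]{Mag}. The function
$\varepsilon_k(x)=\int_IP_k(\xi)w(\xi,t)\,d\xi/(x-\xi)$ differs from $P_kf$ by a
polynomial, and it obeys the recurrence \eqref{eq:ttrr} for $k\ge1$. With
$h_k=\int_IP_k^2w\,dx$ we have $\gamma_k=h_k/h_{k-1}$ and, as $x\to\infty$,
\begin{equation}\label{eq:exp}
 P_k=x^k\Big(1-\frac1x\sum_{j<k}\beta_j+\cdots\Big),\qquad
 \varepsilon_k=\frac{h_k}{x^{k+1}}\Big(1+\frac1x\sum_{j\le k}\beta_j+\cdots\Big).
\end{equation}
The transformation \eqref{eq:ftilde} deletes the first step of the Jacobi
continued fraction of $f$, so
\begin{equation}\label{eq:shift}
 \tilde w_0=\gamma_1,\qquad\tilde\beta_k=\beta_{k+1},\qquad
 \tilde\gamma_k=\gamma_{k+1}.
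\end{equation}

Fix a branch of $w$ near $x=\infty$. Let $\M$ be the set of row vectors
\[
 \z=(z_1,z_2)=\Big(R,\ \frac{Rf-S}{w}\Big),
\]
where $R,S$ are polynomials in $x$ with coefficients analytic in $t$. It
contains the vectors $\y_k=(P_k,\varepsilon_k/w)$. Put
$[\mathbf a,\mathbf b]=w(a_1b_2-a_2b_1)$. For $\mathbf a,\mathbf b\in\M$ this is
a polynomial, because $f$ cancels. For instance, $[\y_k,\y_{k-1}]=h_{k-1}$ by
\eqref{eq:exp}.

From now on $n$ is fixed, and we abbreviate
\begin{gather*}
 N=n+2,\qquad \y=(y_1,y_2)=\y_N,\qquad h=h_N,\qquad \sigma=\alpha+\beta+\mu,\\
 \nu=\nu_n=2N+1+\sigma,\qquad \kappa=-N(N+1+\sigma).
\end{gather*}
Note that $\nu>2$. We shall use the operators
\[
 X=T\partial_t+x(x-1)\partial_x,\qquad Z=(x-t)\partial_t,\qquad
 Jy=\frac{x-t}{w}\,\partial_x\big(x(x-1)w\,\partial_xy\big).
\]

\begin{lemma}\label{lem:M}
(a) The operators $X$, $Z$, $A\partial_x$ and $J-T\partial_t$ map $\M$ into
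itself.

(b) If $\z\in\M$ and $z_1/y_1$, $z_2/y_2$ are bounded as $x\to\infty$, then
$\z$ is $\y$ times a function of $t$.
\end{lemma}

\begin{proof}
(a) Each of $V=X,\ Z,\ A\partial_x$ satisfies $Vw=cw$ with a polynomial $c$,
namely
\[
 c=\alpha(x-1)+\beta x+\mu(x+t-1),\qquad c=-\mu,\qquad c=C .
\]
It follows that $d=Vf-cf$ is a polynomial. Indeed, the Stieltjes transform
commutes with multiplication by $x$ modulo polynomials. If the exponents are
large, it also takes $\partial_xw,\partial_tw$ to $\partial_xf,\partial_tf$,
since no boundary terms arise. Hence the coefficients of $x^{-1},x^{-2},\dots$
in $d$ vanish for large exponents, and by analyticity for all
$\alpha,\beta,\mu>-1$. Now $V(f/w)=d/w$ and $V(1/w)=-c/w$, so $V\M\subset\M$.

In particular $A\partial_x\z=(AR_x,(AR_xf-S_1)/w)$ for some polynomial $S_1$.
With $R_1=(AR_x)_x+CR_x$ this gives
\[
 (J-T\partial_t+X)\z=\frac1w\,\partial_x(wA\,\partial_x\z)
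 =\Big(R_1,\ \frac{R_1f+R_xD-\partial_xS_1}{w}\Big)\in\M .
\]

(b) After subtracting a multiple of $\y$ we have $\deg R<N$ and
$Rf-S=O(x^{-N-1})$. The second condition gives $\int_Ix^jRw\,dx=0$ for
$0\le j<N$. The Hankel determinant of order $N$ is non-zero, so $R=0$, and then
$S=0$.
\end{proof}

\subsection{The Two Linear Equations}

\begin{lemma}\label{lem:lax}
With $q=-\vartheta_n/\nu$ we have
\begin{equation}\label{eq:wr}
 A\,[\y,\partial_x\y]=-\nu h\,(x-q),
\end{equation}
and there are functions $E(t)$, $F(t)$ such that
\begin{align}
 T\partial_t\y&=J\y+\big(\kappa(x-t)+E\big)\y,\label{eq:heat}\\
 (x-q)\,T\partial_t\y&=(q-t)\,x(x-1)\partial_x\y+\big(N(t-q)x+F\big)\y .
 \label{eq:fuchs}
\end{align}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:wr} is a polynomial by Lemma~\ref{lem:M}(a). It
equals $AP_N\varepsilon_N\,\partial_x\ln\big(\varepsilon_N/(wP_N)\big)$, which
by \eqref{eq:exp} is
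\[
 hx^2\Big(1+\frac{\beta_N-1-t}{x}+\cdots\Big)
 \Big(-\frac{\nu}{x}-\frac{2\sum_{j<N}\beta_j+\beta_N+\beta+\mu t}{x^2}
 +\cdots\Big).
\]
By \eqref{eq:shift} the polynomial part is $-h(\nu x+\vartheta_n)$. This proves
\eqref{eq:wr}.

Up to a constant factor, $y_1=x^N(1+\cdots)$ and $y_2=hx^{N-\nu}(1+\cdots)$,
with convergent series in $1/x$. Now $Jx^k=k(k+1+\sigma)x^{k+1}+O(x^k)$, and
$k(k+1+\sigma)=-\kappa$ both for $k=N$ and for $k=N-\nu$. So
Lemma~\ref{lem:M}(b) applies to $(J-T\partial_t+\kappa(x-t))\y$, and gives
\eqref{eq:heat}.

The same leading terms show that, up to $O(1)$,
\begin{equation}\label{eq:lead}
 \frac{Xy_1}{y_1}=Nx,\qquad \frac{Xy_2}{y_2}=(N-\nu)x,\qquad
 \frac{Zy_1}{y_1}=0,\qquad \frac{Zy_2}{y_2}=\frac{h'}{h}\,x .
\end{equation}
As $wy_1y_2\sim h/x$, the polynomials $[\y,X\y]$ and $[\y,Z\y]$ equal $-\nu h$
and $h'$. Inserting $A\partial_x=(x-t)X-TZ$ in \eqref{eq:wr} yields
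$Th'/h=\nu(t-q)$. By \eqref{eq:lead}, Lemma~\ref{lem:M}(b) therefore applies to
$\big(TZ+(t-q)(X-Nx)\big)\y$, and gives \eqref{eq:fuchs}.
\end{proof}

The values of $E$ and $F$ will not be needed.

\section{The M\"obius Transformation and the Hamiltonian System}\label{sec:3}

\subsection{The Data of the Sylvester Equation}

The next lemma translates the notation of Theorem~\ref{thm} into that of
Section~\ref{sec:2}.

\begin{lemma}\label{lem:data}
We have $\varphi=-C^2/4$ at $x=0,1,t$, and
$\tilde l_n=\frac12(\nu-1)x^2+\tilde l_{n,1}x+\tilde l_{n,0}$. Moreover,
\begin{equation}\label{eq:ladder}
 A\,\partial_x\y=(\tilde l_n-C/2)\,\y-\nu\gamma_N(x-q)\,\y_{N-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:BCD}, $\tilde C^2/4=C^2/4+\tilde B(\tilde D-A)$. Hence
$\varphi=A(\tilde D/\tilde w_0+\tilde B)-C^2/4$, which gives the first claim.

Let $\Phi$ be the matrix with rows $\y_1$ and $-\gamma_1\y_0$. The vector
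$\mathbf e=P_1\y_0-\y_1=(0,w_0/w)$ satisfies
$A\partial_x\mathbf e=-C\mathbf e$, and $A\partial_x\y_0=\tilde B\mathbf e$. In
view of \eqref{eq:BCD}, these two equations read
\[
 \Big(A\partial_x+\frac C2\Big)\y_1=\frac{\tilde C}2\y_1+\tilde D\y_0,\qquad
 \Big(A\partial_x+\frac C2\Big)\y_0=-\tilde B\y_1-\frac{\tilde C}2\y_0,
\]
that is, $(A\partial_x+C/2)\Phi=A\tilde{\mathcal C}\Phi$. So \eqref{eq:sylv}
gives $(A\partial_x+C/2)(\tilde Y_n\Phi)=A\tilde{\mathcal A}_n\tilde Y_n\Phi$.

Next, $\y_{k+1}=\tilde P_k\y_1-\gamma_1\tilde P^{(1)}_{k-1}\y_0$, since both
sides agree for $k=0,1$ and obey the same recurrence by \eqref{eq:shift}. Thus
$\tilde Y_n\Phi$ has rows $\y_N,\y_{N-1}$, and
\[
 (A\partial_x+C/2)\y=\tilde l_n\y+\tilde\Theta_n\y_{N-1}.
\]
Applying $[\y,\cdot\,]$ and \eqref{eq:wr} gives
$h_{N-1}\tilde\Theta_n=-\nu h(x-q)$, which proves \eqref{eq:ladder}. The first
component of \eqref{eq:ladder} then shows that
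$\tilde l_n=(N+\sigma/2)x^2+O(x)$.
\end{proof}

\subsection{Derivation of the Hamilton Equations}\label{sec:3.2}

\begin{proof}[Proof of Theorem~\ref{thm}]
Since $C(0)=\alpha t$, $C(1)=\beta(1-t)$ and $C(t)=\mu T$,
Lemma~\ref{lem:data} gives the stated values in \eqref{eq:v}. We first take the
square roots
\[
 v_3+v_4=-\alpha,\qquad v_3-v_4=-\beta,\qquad v_1+v_2=1+\mu .
\]
Then $(v_3-v_1)(v_3-v_2)=\frac14\big((1+\sigma)^2-\nu^2\big)=\kappa$. The first
numerator in \eqref{eq:p} is $2\tilde l_n(q)+q(q-1)$. So \eqref{eq:H} and
\eqref{eq:p} become
\[
 TH(x,u,t)=Au^2+\big(C+x(x-1)\big)u+\kappa(x-t),\qquad
 p=\frac{\tilde l_n(q)-C(q)/2}{A(q)} .
\]

Fix $t_0$ at which $A(q)\ne0$. By the linear equation $A\partial_xf=Cf+D$, the
vectors $\y_k$ continue analytically to a neighbourhood of
$(x,t)=(q(t_0),t_0)$, and all the identities above persist. Let $y$ be a
combination of $y_1,y_2$ with constant coefficients, non-zero at that point.
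Put
\[
 u=y_x/y,\qquad U=x(x-1)u,\qquad s=Ty_t/y,\qquad\text{so that}\quad s_x=Tu_t .
\]
Dividing \eqref{eq:heat} and \eqref{eq:fuchs} by $y$, we get
\begin{align*}
 s&=(x-t)U_x-U+TH(x,u,t)+E,\\
 (x-q)s&=(q-t)U+N(t-q)x+F .
\end{align*}
Differentiate the first equation once and the second twice with respect to $x$,
and put $x=q$. There $u=p$, by \eqref{eq:ladder}, and so
\[
 s_x=(q-t)U_{xx}+T(H_q+H_pu_x),\qquad 2s_x=(q-t)U_{xx}.
\]
Subtraction gives the differentiated Hamilton-Jacobi equation
\[
 u_t+H_q+H_pu_x=0\qquad\text{at }x=q .
\]
On the other hand, $u(q(t),t)=p(t)$ implies $u_t=p'-q'u_x$ there. Hence
\begin{equation}\label{eq:key}
 (p'+H_q)+(H_p-q')\,u_x=0\qquad\text{at }x=q .
\end{equation}
The two brackets do not depend on the choice of $y$. By \eqref{eq:wr},
$\det(\y,\partial_x\y)$ has a simple zero at $x=q$, so its derivative
$\det(\y,\partial_x^2\y)$ is non-zero there. At $(q(t_0),t_0)$ we may therefore
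take $y=1$ and give $y_{xx}$, and with it $u_x=y_{xx}-p^2$, any value. So both
brackets in \eqref{eq:key} vanish, which is \eqref{eq:ham}.

Finally, let $v$ be any solution of \eqref{eq:v}. With $p$ as in \eqref{eq:p},
the equation $q'=H_p$ reads $Tq'=2\tilde l_n(q)+q(q-1)$, whatever $v$ is. Given
this, $p'=-H_q$ is equivalent to \eqref{eq:P6}, which involves only the squares
\eqref{eq:v}. Both equations thus follow from the case just proved.
\end{proof}

\subsection{The First Parameter and the Semi-classical Case}\label{sec:3.3}

The correction in \eqref{eq:v} is forced. The functions $q,p$ do not involve
$v_1-v_2$, and when $v_1+v_2,v_3,v_4$ are fixed, $H$ involves it only through
the term $-(v_1-v_2)^2(q-t)/(4T)$. With $(v_1-v_2)^2=1$, Theorem~\ref{thm}
therefore gives
\[
 p'+H_q=\frac{\nu^2-1}{4T},
\]
which is never zero, because $\nu>2$. In \cite[Sec.~3.3]{RW} the factor
$\nu_n^2$ is missing from the last term of the final expression for
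$(\xi_n/\nu_n)'$.

Here is a check that does not use our proof. Take $I=[0,1]$ and $\mu\neq0$.
The weight is proportional to $x^\alpha(1-x)^\beta(1-x/t)^\mu$, so each
$\beta_k$ is analytic at $t=\infty$. By the definition of $\vartheta_n$, the
function $q-ct$ is analytic there too, where $c=1-\mu/\nu\notin\{0,1\}$. If $q$
solves \eqref{eq:P6}, the coefficient of $1/t$ gives
\[
 \frac{c^2}{c-1}\Big(\delta_1(c-1)^2+\delta_4-\frac12\Big)=0 .
\]
With $\delta_4=\frac12(1-\mu^2)$ this requires $\delta_1=\frac12\nu^2$.

By \eqref{eq:wr}, $q$ is the zero of the polynomial called $\Theta_{n+2}$ in
\cite[(13), (14)]{Mag}. The Laguerre-Hahn transcendent of index $n$ is thus the
semi-classical one of index $N=n+2$. Accordingly, our value of $\delta_1$ agrees
with the value $\frac12(2N+1+\alpha+\beta+\mu)^2$ in \cite[Theorem 1.2]{DZ}.

\section{Conclusions}

The M\"obius transformation \eqref{eq:ftilde} acts on the Painlev\'e
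transcendent as a shift of the index. The Hamiltonian is visible from the start
in the linear equation \eqref{eq:heat}, and \eqref{eq:fuchs} removes the highest
derivative at $x=q$. For this reason no Schlesinger or Toda equations, no
non-linear recurrences and no accessory parameters have to be computed.

\begin{thebibliography}{99}

\bibitem{Chi} T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials},
Gordon and Breach, New York, 1978.

\bibitem{CD} R. Conte and I. Dornic, The master Painlev\'e VI heat equation,
C. R. Math. Acad. Sci. Paris 352 (2014), 803--806; arXiv:1409.1166.

\bibitem{DZ} D. Dai and L. Zhang, Painlev\'e VI and Hankel determinants for the
generalized Jacobi weight, J. Phys. A 43 (2010), 055207; arXiv:0908.0558.

\bibitem{DM} B. Dubrovin and M. Mazzocco, Canonical structure and symmetries of
the Schlesinger equations, Comm. Math. Phys. 271 (2007), 289--373.

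\bibitem{Fuc} R. Fuchs, \"Uber lineare homogene Differentialgleichungen zweiter
Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren Stellen,
Math. Ann. 63 (1907), 301--321.

\bibitem{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear
ordinary differential equations with rational coefficients. II,
Physica D 2 (1981), 407--448.

\bibitem{Lag} E. Laguerre, Sur la r\'eduction en fractions continues d'une
fraction qui satisfait \`a une \'equation diff\'erentielle lin\'eaire du premier
ordre dont les coefficients sont rationnels,
J. Math. Pures Appl. (4) 1 (1885), 135--165.

\bibitem{Mag} A. P. Magnus, Painlev\'e-type differential equations for the
recurrence coefficients of semi-classical orthogonal polynomials,
J. Comput. Appl. Math. 57 (1995), 215--237; arXiv:math/9307218.

\bibitem{Nag} H. Nagoya, Hypergeometric solutions to Schr\"odinger equations for
the quantum Painlev\'e equations, J. Math. Phys. 52 (2011), 083509;
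arXiv:1109.1645.

\bibitem{Nov} D. P. Novikov, The $2\times2$ matrix Schlesinger system and the
Belavin-Polyakov-Zamolodchikov system,
Theoret. and Math. Phys. 161 (2009), 1485--1496.

\bibitem{Oka} K. Okamoto, Studies on the Painlev\'e equations. I. Sixth
Painlev\'e equation \PVI{}, Ann. Mat. Pura Appl. (4) 146 (1987), 337--381.

\bibitem{RW} M. N. Rebocho and N. Witte, Integrable differential systems for
deformed Laguerre-Hahn orthogonal polynomials, Nonlinearity 36 (2023),
3542--3571. Our references are to the text of arXiv:2205.14245.

\bibitem{Sul} B. I. Suleimanov, The Hamilton property of Painlev\'e equations
and the method of isomonodromic deformations,
Differential Equations 30 (1994), 726--732.

\bibitem{ZZ} A. Zabrodin and A. Zotov, Quantum Painlev\'e-Calogero
correspondence for Painlev\'e VI, J. Math. Phys. 53 (2012), 073508.

\end{thebibliography}

\end{document}
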